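# A short proof of the Sakellaridis–Venkatesh scattering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Sakellaridis and Venkatesh, which describes $L^2(X)$, for a $p$-adic spherical variety $X$, in terms of the discrete spectra of its boundary degenerations. We obtain the Bernstein maps from a Riesz projection of a companion matrix and show that they approximate the exponential maps in operator norm. With this estimate, unitarity of the scattering operators follows from Bessel's inequality. The wavefront hypothesis is not needed.

## 1. The theorem

### 1.1. Setting

Let $k$ be a $p$-adic field with ring of integers $\mathfrak o$ and uniformizer $\varpi$. Let $G$ be a split connected reductive group with Borel subgroup $B$, maximal torus $A$ and Weyl group $W$. Give $\mathfrak a^*=X^*(A)\otimes\mathbb R$ a $W$-invariant inner product. Let $X$ be a homogeneous quasi-affine spherical $G$-variety, with an eigenmeasure given by a volume form. We use the same letter for a variety and its $k$-points. All actions on functions are normalized to be unitary.

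Let $\mathrm{pr}:A\to A_X$ be the Cartan torus of $X$, $\Delta$ the set of spherical roots, and $W_X$ the little Weyl group. Every element of $W_X$ is induced by an element of $W$ [Kn]. Embed $\Lambda=X_*(A_X)$ in $A_X$ by evaluation at $\varpi$. Put $\mathfrak a_X=\Lambda\otimes\mathbb R$, so that $\mathfrak a_X^*\subset\mathfrak a^*$. For $\Theta\subset\Delta$ we use the following notation.

- $A_\Theta\subset A_X$ is the connected kernel of $\Theta$, with cocharacter lattice $\Lambda_\Theta$, and $\mathfrak a_\Theta=\Lambda_\Theta\otimes\mathbb R$.
- $W_\Theta\subset W_X$ is generated by the reflections in $\Theta$. Its fixed space $V_\Theta\subset\mathfrak a_X^*$ is dual to $\mathfrak a_\Theta$.
- $X_\Theta$ is the boundary degeneration, an $A_\Theta\times G$-variety. Thus $X_\Delta=X$.
- $L_\Theta$ is the standard Levi subgroup generated by $L(X)$ and the support of $\Theta$, and $A'_\Theta=\mathrm{pr}(Z(L_\Theta)^0(k))$.
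- $W_X(\Omega,\Theta)=\{w\in W_X:w\Theta=\Omega\}$ and $c(\Theta)=\sum_\Omega|W_X(\Omega,\Theta)|$. We call $\Theta$ and $\Omega$ *associate* if $W_X(\Omega,\Theta)\ne\emptyset$.

The space $L^2(X_\Theta)_{\rm disc}$ consists of the functions whose Fourier components in $L^2(X_\Theta,\chi)$ lie, for almost all $\chi\in\widehat A_\Theta$, in the closed span of the irreducible subrepresentations.

Let $\mathfrak B$ be the Bernstein variety. Its points are the $W$-classes $[M,\rho]$, where $M\supset A$ is a Levi subgroup and $\rho$ is an irreducible supercuspidal representation of $M$. Its ring of regular functions is the Bernstein centre $\mathfrak z$ [BD]. Write $\omega_\rho$ for the central character of $\rho$. Write $\rho_\nu$ for the twist of $\rho$ by the unitary unramified character attached to $\nu\in\mathfrak a_M^*=X^*(M)\otimes\mathbb R$.

By taking cuspidal supports, a unitary representation of $A_\Theta\times G$ acquires a spectral measure on $\widehat A_\Theta\times\mathfrak B$. On the vectors fixed by a compact open subgroup $J\subset G$, this is the joint spectral measure of the commutative $*$-algebra generated by $A_\Theta$ and $\mathfrak z$. Bounded $\mathfrak z$-linear maps commute with bounded Borel functions on $\mathfrak B$.

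A *family of type $\Theta$* is a map
$$V_\Theta\to\widehat A_\Theta\times\mathfrak B,\qquad \nu\mapsto(\chi_\nu,[M,\rho_\nu]),$$
where $V_\Theta\subset\mathfrak a_M^*$ and $\chi_\nu$ is the twist of a fixed $\chi\in\widehat A_\Theta$ by $\nu|_{\mathfrak a_\Theta}$. Its image is compact. We use two hypotheses, for all $\Theta,\Omega\subset\Delta$.

**(DS)** The spectral measure of $L^2(X_\Theta)_{\rm disc}$ is absolutely continuous with respect to the sum of the images of Lebesgue measure under countably many families of type $\Theta$. For the $J$-fixed vectors, finitely many families suffice.

**(GI)** Every $u\in W$ with $uV_\Theta=V_\Omega$ agrees on $V_\Theta$ with an element of $W_X(\Omega,\Theta)$.

Hypothesis (GI) is the generic injectivity condition of [SV, §14.2]. Hypothesis (DS) follows from the Discrete Series Conjecture [SV, 9.4.6] for the $A_\Theta\times G$-variety $X_\Theta$. That conjecture embeds $L^2(X_\Theta)_{\rm disc}$ in a countable sum of integrals $\int I_P(\sigma\otimes\psi)\,d\psi$, finitely many at each level. Here $d\psi$ is Haar measure on a torus of unitary unramified characters whose Lie algebra is $W$-conjugate to $\{(\nu|_{\mathfrak a_\Theta},\nu):\nu\in V_\Theta\}$. Taking cuspidal supports gives (DS).

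### 1.2. Statement

**Theorem.** *Assume (DS) and (GI). There are canonical bounded $G$-maps $\iota_\Theta:L^2(X_\Theta)\to L^2(X)$ and unitary $G$-isomorphisms*
$$S_w:L^2(X_\Theta)\to L^2(X_\Omega),\qquad w\in W_X(\Omega,\Theta),$$
*with the following properties.*

1. *$S_w\,a=(wa)\,S_w$ for $a\in A'_\Theta$. Moreover $\iota_\Omega S_w=\iota_\Theta$ and $S_{w'}S_w=S_{w'w}$.*
2. *On $L^2(X_\Theta)_{\rm disc}$ we have $\iota_{\Omega,\rm disc}^*\,\iota_\Theta=\sum_{w\in W_X(\Omega,\Theta)}S_w$.*
3. *The map $\sum_\Theta c(\Theta)^{-1/2}\iota^*_{\Theta,\rm disc}$ is an isometry of $L^2(X)$ onto the space of $(f_\Theta)\in\bigoplus_\Theta L^2(X_\Theta)_{\rm disc}$ such that $S_wf_\Theta=f_\Omega$ for all $w\in W_X(\Omega,\Theta)$.*

Here $\iota^*_{\Theta,\rm disc}$ is $\iota_\Theta^*$ followed by projection to the discrete spectrum.

This contains [SV, Theorem 7.3.1], which also assumes that $X$ is wavefront. Identity 2 is displayed there without the subscripts "disc", but it is proved with them, and they are needed: otherwise the case $\Theta=\emptyset\neq\Omega=\Delta$ would give $\iota_\emptyset=0$.

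### 1.3. Previous work and what is new

The theorem is due to Sakellaridis and Venkatesh, who credit the construction of $\iota_\Theta$ to Bernstein. Delorme adapted their proof to $p$-adic symmetric spaces [D1]. Real Bernstein maps were constructed in [DKKS], and Delorme's preprints on real scattering [D2] also follow the strategy of [SV]. Beuzart-Plessis [Be] explains how to replace the wavefront hypothesis in the theory of asymptotics by a finiteness condition on the action of the centre. I know of no shorter proof in the literature.

The proof in [SV] uses smooth asymptotics and finite multiplicity (§5), a calculus of invariant hermitian forms and Bernstein's temperedness theorem (§§10–11), mixed $L^1$–$L^2$ norms (§12), a decomposition of morphisms along isogenies (§13), and the tiling theorem with its estimates (§14). We use none of these. Our inputs are the structure theory of spherical varieties, the basic theory of the Bernstein centre and Jacquet modules, and the spectral theorem.

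There are three new points.

- The map $\iota_\Theta$ approximates the exponential map near infinity **in operator norm** (Proposition 4).
- This gives one inequality (Corollary 5), which proves both completeness and unitarity of scattering.
- The whole of $L^2(X_\Theta)$ splits into pieces that $\iota_\Theta$ maps unitarily onto spectral subspaces of $L^2(X)$ (Proposition 9). The $S_w$ just permute these pieces.

Linear recurrences, Cesàro means and pushing functions to infinity all occur in [SV]. The geometry in §2.2 is that of [SV, §4] and [BK]. Lemma 3 is modelled on the HVZ theorem and Proposition 9 on Enss's method in quantum scattering. Related operator-algebraic ideas for real groups appear in [HT] and [BHY].

## 2. Preliminaries

### 2.1. Tori and chambers

Let $W^\Theta\subset W$ be the pointwise stabilizer of $V_\Theta$; it is generated by reflections. Let $T_\Theta\subset A$ be the identity component of its fixed points, and put
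$$\Gamma_\Theta=\mathrm{pr}(T_\Theta(k)).$$
Under the inner product, $V_\Theta$ lies in the real cocharacter space of $T_\Theta$. Also $W^\Theta$ contains lifts of $W_\Theta$. Hence $\mathrm{pr}$ maps the algebraic torus $T_\Theta$ onto $A_\Theta$, and $\Gamma_\Theta$ is open of finite index in $A_\Theta$. The definition also gives:

- If $V_\Theta\subset\mathfrak a_M^*$, then $T_\Theta$ is central in $M$.
- If $u\in W$ and $uV_\Xi\subset V_\Theta$, then $uT_\Xi\subset T_\Theta$.

We have $A'_\Theta\subset\Gamma_\Theta$. To see this, use quasi-affineness to choose a nonzero regular $B$-eigenfunction vanishing off the open $B$-orbit $\mathring X$. Its weight $\xi$ is dominant and pairs positively with the positive roots outside $L(X)$. By dominance,
$$W_\Theta\xi\subset W\xi\cap(\xi+\text{span of the roots of }L_\Theta)=W(L_\Theta)\xi .$$
So the $W_\Theta$-average of $\xi$, which lies in $V_\Theta$, pairs positively with the positive roots outside $L_\Theta$. Thus $W^\Theta\subset W(L_\Theta)$ and $Z(L_\Theta)^0\subset T_\Theta$.

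Call $b\in\mathfrak a_\Xi$ *positive* if $\langle\gamma,b\rangle>0$ for all $\gamma\in\Delta\setminus\Xi$. Its stabilizer in $W_X$ is then $W_\Xi$, which acts trivially on $A_\Xi$.

Let $\mathrm{Mor}(\Xi,\Theta)$ be the set of maps $A_\Xi\to A_\Theta$ that are restrictions of elements of $W_X$. They send $\Gamma_\Xi$ into $\Gamma_\Theta$. If $|\Xi|=|\Theta|$ they are isomorphisms, and restriction identifies $W_X(\Theta,\Xi)$ with $\mathrm{Mor}(\Xi,\Theta)$. We also need:

> **(E)** Every $j\in\mathrm{Mor}(\Xi,\Theta)$ extends to an element of $\mathrm{Mor}(\Omega,\Theta)$ for some $\Omega\subset\Xi$ with $|\Omega|=|\Theta|$.

Indeed, take a positive $b\in\mathfrak a_\Xi$ and generic points of $\mathfrak a_\Theta$ tending to $jb$. Some $w\in W_X$ makes infinitely many of them dominant. Then $w\mathfrak a_\Theta=\mathfrak a_\Omega$ for some $\Omega$, and $wjb$ is dominant, hence equal to $b$. So $\Omega\subset\Xi$ and $w^{-1}$ extends $j$.

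### 2.2. Geometry at infinity

We recall the standard construction of the $X_\Theta$ and their measures ([GN, §5], [SV, §§2.5, 4.2]). Let $Y$ be the affine toric variety whose regular characters are the characters of $A_X$ in the cone spanned by $\Delta$. Let $y_\Theta\in Y$ be the point where such a character equals $1$ if it lies in the span of $\Theta$, and $0$ otherwise.

Let $\mathcal X$ be the union of the open $G$-orbits in the fibres of the Rees degeneration of $X$. It has an action of $A_X\times G$ and a $G$-invariant, $A_X$-equivariant map $p:\mathcal X\to Y$, and $X_\Theta=p^{-1}(y_\Theta)$. The local structure theorem [BLV] gives the following description.

**(a)** $\mathcal X$ is covered by the $G$-translates of an open chart that is $B$-isomorphic over $Y$ to $Y\times\mathring X$. The eigenmeasures on the fibres are constant in this chart, and $A_X$ scales them by a character.

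**(b)** $\mathcal X$ is a principal $A_X$-bundle over a complete variety. The quotients of the charts by $A_X$ are the standard charts of the canonical compactification of $X/A_\Delta$ [BP].

Fix a compact open subgroup $J\subset G$. Put
$$H_\Theta=L^2(X_\Theta)^J,\qquad \mathcal A_\Theta=\mathbb C[A_\Theta]\otimes\mathcal H(G,J).$$
The centre $\mathfrak z$ acts on $H_\Theta$ through the Hecke algebra $\mathcal H(G,J)$.

**Lemma 1.** *There are orthogonal decompositions $C_c^\infty(X_\Theta)^J=\bigoplus_{\lambda\in\Lambda}H_\Theta(\lambda)$ into finite-dimensional spaces, and a constant $R_0$, with the following properties.*

1. *$H_\Theta(\lambda)$ is $A_\Theta(\mathfrak o)$-stable, and $bH_\Theta(\lambda)=H_\Theta(\lambda+b)$ for $b\in\Lambda_\Theta$. It is zero unless $\langle\gamma,\lambda\rangle\ge-R_0$ for all $\gamma\in\Theta$.*
2. *For $\Omega\subset\Theta$, let $N_R$ be the projection, in $H_\Omega$ or $H_\Theta$, onto the degrees with $\langle\gamma,\lambda\rangle\ge R$ for all $\gamma\in\Theta\setminus\Omega$. There are degree-preserving maps $\tau=\tau_\Omega^\Theta:H_\Omega\to H_\Theta$ with $\tau^*\tau=N_{R_0}$, $\tau\tau^*=N_{R_0}$ and $\tau_\Omega^\Theta\tau_\Xi^\Omega=\tau_\Xi^\Theta$. For each $h\in\mathcal A_\Theta$,*
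$$(h\tau-\tau h)N_R=0\quad\text{for large }R.\tag{1}$$
3. *The maps $\tau$ for $J$ and for $J'\subset J$ agree on $N_RH_\Omega$ for large $R$.*

*Proof.* By (b), $\Lambda$ acts freely and properly, with compact quotient, on the totally disconnected space $\mathcal X/(A_X(\mathfrak o)\times J)$. So it has a compact open fundamental domain $D\subset\mathcal X$ stable under $A_X(\mathfrak o)\times J$. Let $H_\Theta(\lambda)$ consist of the functions supported in $\lambda^{-1}D$. It is zero unless $\lambda y_\Theta$ lies in the compact set $p(D)$. This proves part 1.

By (a), we can partition $D$ into finitely many compact open $J$-stable sets, each meeting every fibre of $p$ in at most one $J$-orbit. Let $\varphi_i$ be their indicator functions. The nonzero functions $(\lambda\varphi_i)|_{X_\Theta}$ form an orthogonal basis of $H_\Theta(\lambda)$. For $h\in\mathcal A_\Theta$ and $\mu\in\Lambda$,
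$$\langle h\lambda\varphi_i,(\lambda+\mu)\varphi_l\rangle_{X_\Theta}=g(\lambda y_\Theta),\qquad g(y)=\int_{p^{-1}(y)}(h\varphi_i)(\mu\varphi_l).$$
The same formula holds on $X_\Omega$ with the same $g$. For fixed $h$, only finitely many of these functions $g$ are nonzero, and they lie in $C_c^\infty(Y)$ by (a).

For any $g\in C_c^\infty(Y)$ we have $g(\lambda y_\Theta)=g(\lambda y_\Omega)$ once $\langle\gamma,\lambda\rangle$ is large for all $\gamma\in\Theta\setminus\Omega$. Indeed, both values vanish if $\langle\gamma,\lambda\rangle$ is below a fixed bound for some $\gamma\in\Omega$. Otherwise each monomial coordinate of $Y$ is either equal at the two points or very small at both, and $g$ is uniformly locally constant.

For $h=1$, this shows that $(\lambda\varphi_i)|_{X_\Omega}\mapsto(\lambda\varphi_i)|_{X_\Theta}$ is a unitary map between the ranges of $N_{R_0}$, for large $R_0$. Extend it by zero to define $\tau$. Transitivity is immediate, and general $h$ gives (1). The same argument, applied to the inner products between the bases for $J$ and $J'$, gives part 3. ∎

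Near infinity, $\tau$ identifies $J$-orbits by means of the charts (a). So it is the exponential map of [SV, §4.3].

Let $Q_R$ be the projection in $H_\Theta$ onto the degrees with $\langle\gamma,\lambda\rangle<R$ for all $\gamma\in\Theta$. It commutes with $A_\Theta$. By Lemma 1, its range has an orthonormal basis consisting of finitely many $\Lambda_\Theta$-orbits. Sorting degrees according to which $\langle\gamma,\lambda\rangle$ are less than $R\geq R_0$ gives
$$1_{H_\Theta}=\sum_{\Omega\subset\Theta}\tau_\Omega^\Theta\,Q_RN_R\,(\tau_\Omega^\Theta)^*.\tag{2}$$

## 3. The spectrum

**Lemma 2.** *A closed $\mathcal A_\Theta$-stable subspace $H'\subset H_\Theta$ on which some $Q_R$ is injective lies in the discrete spectrum.*

*Proof.* Decompose over $\widehat A_\Theta$. The operator $Q_R$ decomposes, has finite rank in each fibre, and is injective on almost every fibre $H'_\chi$. So $H'_\chi$ is a finite-dimensional unitary $\mathcal H(G,J)$-module. It therefore generates a finite sum of irreducible subrepresentations of $L^2(X_\Theta,\chi)$. ∎

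**Lemma 3.** *The spectrum $\Sigma_\Theta\subset\widehat A_\Theta\times\mathfrak B$ of $H_\Theta$ lies in a finite union of families of types $\Omega\subset\Theta$, with their characters $\chi_\nu$ restricted to $A_\Theta$.*

*Proof.* Let $\Sigma'\subset\widehat A_\Theta\times\mathfrak B$ be the union of the spectra of the spaces $H_{\Theta\setminus\{\gamma\}}$, $\gamma\in\Theta$. By (DS) and induction, it suffices to show that the spectral subspace $H'\subset H_\Theta$ of any compact set $C\subset\Sigma_\Theta\setminus\Sigma'$ is discrete.

Fix $\epsilon>0$ with $|\Theta|\epsilon<1$. By Stone–Weierstrass, there is $h\in\mathbb C[A_\Theta]\otimes\mathfrak z$ with $|h|\ge1$ on $C$ and $|h|\le\epsilon$ on $\Sigma'$. Any $\Psi\in H'$ equals $h\Phi$ with $\|\Phi\|\le\|\Psi\|$. For $\Omega=\Theta\setminus\{\gamma\}$ and $R$ large in terms of $h$, the adjoint of (1) gives
$$\|N_R\Psi\|=\|N_R\tau^*h\Phi\|=\|N_Rh\tau^*\Phi\|\le\epsilon\|\Psi\|.$$
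Summing over $\gamma$ gives $\|(1-Q_R)\Psi\|\le|\Theta|\epsilon\|\Psi\|$. So Lemma 2 applies. ∎

## 4. The Bernstein maps

**Proposition 4.** *For $\Omega\subset\Theta$ there is a bounded $\mathcal A_\Theta$-linear map $\iota=\iota_\Omega^\Theta:H_\Omega\to H_\Theta$ such that*
$$\lim_{R\to\infty}\|(\iota-\tau)N_R\|=0.\tag{3}$$
*It is the only bounded $\mathfrak z$-linear map such that $(\iota-\tau)a^nf\to0$ for all positive $a\in\Lambda_\Omega$ and all compactly supported $f$. Moreover $\iota_\Omega^\Theta\iota_\Xi^\Omega=\iota_\Xi^\Theta$.*

*Proof.* **A polynomial equation.** Choose a positive $a\in\Lambda_\Omega$ of the form $\mathrm{pr}(t)$ with $t\in T_\Omega$. On each of the finitely many families covering $\Sigma_\Omega$, the element $t$ is central in $M$, and $\chi_\nu(a)=c\,\omega_{\rho_\nu}(t)$ for a constant $c$. For $z=[M',\rho']\in\mathfrak B$, form the polynomial
$$\prod_{u\in W}\bigl(\zeta-c\,\omega_{\rho'}(ut)\bigr),$$
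where $\omega_{\rho'}(ut)$ means $0$ if $ut$ is not central in $M'$. Its coefficients are regular functions of $z$.

Let $F\in\mathfrak z[\zeta]$ be the product of these polynomials over the families, and let $d$ be its degree. Then $F(a)=0$ on $H_\Omega$, because $F(a)$ vanishes on $\Sigma_\Omega$. The moduli of the roots of $F$ do not change under unitary twists of $\rho'$. By Lemma 3, they therefore take finitely many values on the spectrum of $H_\Theta$.

**The companion matrix.** Let $\mathsf C$ be the companion matrix of $F$, acting on $H_\Theta^d$. Its spectrum lies on finitely many circles centred at $0$. Let $\Pi_-,\Pi_0,\Pi_+$ be its Riesz projections for $|\zeta|<1$, $|\zeta|=1$ and $|\zeta|>1$. They commute with $\mathcal A_\Theta$, and $\|\mathsf C^n\Pi_-\|$ and $\|\mathsf C^{-n}\Pi_+\|$ tend to $0$. We claim that
$$\|v\|^2\le d\,\limsup_n\|\mathsf C^nv\|^2\qquad(v\in\Pi_0H_\Theta^d).\tag{4}$$

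To prove this, decompose $H_\Theta$ over $\mathfrak B$. In each fibre,
$$\mathsf C(z)^nv(z)=\sum_i\zeta_i^n\,v_i(n),$$
with at most $d$ distinct numbers $\zeta_i$ of modulus one and vector-valued polynomials $v_i$. The Cesàro means of the squared norm tend to $\sum_i\|v_i\|^2$ if all the $v_i$ are constant, and to $\infty$ otherwise. In both cases the limit is at least $\|v(z)\|^2/d$. Fatou's lemma gives (4).

**Construction.** Put
$$\mathbf tf=(\tau f,\tau af,\dots,\tau a^{d-1}f).$$
By (1) and $F(a)=0$, there is $R_1$ such that $\mathbf taf=\mathsf C\mathbf tf$ for $f\in N_{R_1}H_\Omega$. So for compactly supported $f$, the vector
$$\mathbf if=\mathsf C^{-n}\Pi_0\,\mathbf t\,a^nf$$
is independent of $n$ for large $n$. The map $\mathbf i$ is $\mathcal A_\Theta$-linear by (1), and $\|\mathbf if\|\le d\|\Pi_0\|\|f\|$ by (4). Extend it by continuity, and let $\iota$ be its first coordinate.

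For $g\in N_{R_1}H_\Omega$, the sequence $\mathsf C^n\mathbf tg=\mathbf ta^ng$ is bounded, so $\Pi_+\mathbf tg=0$. Hence
$$(\mathbf t-\mathbf i)a^ng=\mathsf C^n\Pi_-\mathbf tg.$$
For each $n$ we have $N_RH_\Omega\subset a^nN_{R_1}H_\Omega$ once $R$ is large. This proves (3), which implies $(\iota-\tau)b^nf\to0$ for every positive $b\in\Lambda_\Omega$.

**Uniqueness.** Let $\delta$ be bounded and $\mathfrak z$-linear, with $\delta a^nf\to0$ for a dense set of $f$. Put $\mathbf df=(\delta f,\dots,\delta a^{d-1}f)$. Then $\mathbf da=\mathsf C\mathbf d$. Since $a$ is unitary, $\Pi_\pm\mathbf d=0$. Now (4) gives $\mathbf d=0$.

Finally, $\iota_\Omega^\Theta\iota_\Xi^\Omega$ satisfies (3) for the pair $\Xi\subset\Theta$, because the maps $\tau$ are transitive and preserve degrees. By uniqueness it equals $\iota_\Xi^\Theta$. ∎

By uniqueness and part 3 of Lemma 1, the maps for different $J$ are compatible. So they define $A_\Theta\times G$-maps on smooth vectors. We write $\iota_\Omega=\iota_\Omega^\Delta$. The asymptotic property above is the one that defines the Bernstein maps in [SV, Theorem 11.1.2]. A bound for $\iota_\Omega$ independent of $J$ is obtained in §6.

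**Corollary 5.** *For large $R$ and all $\Phi\in H_\Theta$,*
$$\|\Phi\|\le2\sum_{\Omega\subset\Theta}\|Q_RN_R(\iota_\Omega^\Theta)^*\Phi\|.\tag{5}$$
*The spaces $\iota_\Omega^\Theta H_{\Omega,\rm disc}$, for $\Omega\subset\Theta$, span a dense subspace of $H_\Theta$.*

*Proof.* Inequality (5) follows from (2) and the adjoint of (3). It shows that $Q_R$ is injective on $\bigcap_{\Omega\subsetneq\Theta}\ker(\iota_\Omega^\Theta)^*$. By Lemma 2, this intersection is discrete. Induction on $\Theta$ and transitivity finish the proof. ∎

## 5. Central characters

We need to know that the characters $\chi_\nu$ of two overlapping families differ exactly by an element of $W_X$. Hypothesis (GI) gives this only up to a constant character. The next two lemmas remove the constant.

Work in the Bernstein variety of $A_\Theta\times G$. A *coset* is the image of the set of twists of a supercuspidal representation of a Levi subgroup $M$ by a complex subtorus of unramified characters. Its *direction* $V\subset\mathfrak a_M^*$ is the real span of the cocharacters of that subtorus. Cosets are closed and irreducible. By irreducibility, if one coset contains another, then after conjugation by $W$ they have the same $M$ and the sets of twists are nested.

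Call a coset *centred* if the central characters of its members take positive values on the subtorus of $Z(M)$ annihilated by $V$.

**Lemma 6.** *In each Bernstein component, the zero set of the annihilator of $C_c^\infty(X_\Theta)$ is a finite union of centred cosets.*

*Proof.* The component is a finite quotient of the variety $\mathfrak t$ of unramified twists of a supercuspidal representation of some $M$. Take the $\mathfrak t$-components of the Jacquet modules for all parabolic subgroups $P$ with Levi factor $M$. This functor is exact and faithful on the block, and compatible with the action of the Bernstein centre ([BD], [BDK, §2]).

Each $P$ has finitely many orbits on $X_\Theta(k)$, by sphericity and finiteness of Galois cohomology. So the Jacquet module of $C_c^\infty(X_\Theta)$ has a finite filtration with quotients $\mathrm{ind}_{M_x}^M\delta$, as in [BZ]. Here $M_x$ is the image in $M$ of a stabilizer in $P$, the induction is compact, and $\delta$ is a positive character. It suffices to treat the $\mathfrak t$-component $\mathcal N$ of one such quotient.

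Let $Z_x$ be the identity component of the algebraic group $Z(M)\cap M_x$. Let $\Lambda'$ be the cocharacter lattice of a complementary subtorus in $Z(M)^0$. The group $Z_x$ acts on $\mathcal N$ by $\delta$. So the zero set of $\mathrm{Ann}\,\mathcal N$ lies in
$$\{\rho\in\mathfrak t:\omega_\rho|_{Z_x}=\delta\},$$
which is a finite union of centred cosets of dimension $\operatorname{rank}\Lambda'$.

The lattice $\Lambda'$ acts freely and properly on $M_x\backslash M$. Hence every nonzero element of $\mathbb C[\Lambda']$ acts injectively on $\mathcal N$, and is not a zero divisor in $\mathcal O(\mathfrak t)/\mathrm{Ann}\,\mathcal N$. Minimal primes consist of zero divisors. So $\mathbb C[\Lambda']$ embeds in the coordinate ring of each irreducible component of the zero set. Each component thus has dimension at least $\operatorname{rank}\Lambda'$, and is one of the cosets above. ∎

Discard from (DS) every family for which only a null set of parameters maps into the support of the spectral measure.

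**Lemma 7.** *For each remaining family of type $\Theta$,*
$$\chi_\nu(\mathrm{pr}\,t)=\omega_{\rho_\nu}(t)/|\omega_{\rho_\nu}(t)|\qquad(t\in T_\Theta).$$

*Proof.* Choose $J$ so that all irreducible representations in the Bernstein component of the family have $J$-fixed vectors. In that component, the zero set in Lemma 6 is then the Zariski closure of $\Sigma_\Theta$. It contains our family, since a set of parameters of positive measure is Zariski dense. So the family lies in a centred coset $C$ contained in this closure. Conjugate $C$ so that the sets of twists are nested, and let $V$ be its direction.

For $\nu\in\mathfrak a_X^*$ put $\tilde\nu=(\nu|_{\mathfrak a_\Theta},\nu)$. Then $\tilde\nu\in V$ for all $\nu\in V_\Theta$. By Lemma 3, $C$ lies in the Zariski closure of a family of some type $\Omega\subset\Theta$. Hence there is $u\in W$ with
$$uV\subset\{\tilde\nu:\nu\in\mathfrak a_X^*\}.$$

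For $\nu\in V_\Theta$, it follows that $u\nu$ lies in $\mathfrak a_X^*$ and has the same restriction to $\mathfrak a_\Theta$ as $\nu$. So $u\nu-\nu$ lies in the span of $\Theta$, which is orthogonal to $\nu$. Since $|u\nu|=|\nu|$, we get $u\nu=\nu$. Thus $u\in W^\Theta$.

It follows that $u$ fixes the torus $\{(\mathrm{pr}\,t^{-1},t):t\in T_\Theta\}$ pointwise. This torus is central in $A_\Theta\times M$. It is annihilated by every $\tilde\nu$, hence by $V$. Since $C$ is centred, $\chi_\nu(\mathrm{pr}\,t)^{-1}\omega_{\rho_\nu}(t)>0$. ∎

Fix a set $\mathcal R$ of representatives for the association classes of subsets of $\Delta$.

**Proposition 8.** *There are disjoint Borel sets $E_\Theta\subset\mathfrak B$, for $\Theta\in\mathcal R$, and Borel maps $E_\Theta\to\widehat\Gamma_\Theta$, $z\mapsto\chi^z$, with the following properties.*

1. *For every $\Xi$ and $z\in E_\Theta$, the characters $\chi^z\circ j$ of $\Gamma_\Xi$, for $j\in\mathrm{Mor}(\Xi,\Theta)$, are distinct.*
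2. *If $\Omega$ is associate to $\Theta$, the spectral measure of $L^2(X_\Omega)_{\rm disc}$ on $\widehat\Gamma_\Omega\times\mathfrak B$ is carried by the pairs $(\chi^z\circ j,z)$ with $z\in E_\Theta$ and $j\in\mathrm{Mor}(\Omega,\Theta)$.*

*Proof.* Consider two families, of types $\Omega$ and $\Omega'$, and $u\in W$. The parameters $\nu$ such that $u(M,\rho_\nu)\simeq(M',\rho'_{\nu'})$ for some $\nu'$ lie in countably many translates of $V_\Omega\cap u^{-1}V_{\Omega'}$. Delete them from the first family whenever $uV_\Omega\not\subset V_{\Omega'}$. Also delete the $\nu$ for which $\chi_\nu\circ j=\chi_\nu\circ j'$ on $\Gamma_\Xi$ for some $\Xi$ and some $j\ne j'$ in $\mathrm{Mor}(\Xi,\Omega)$. Doing this for all choices removes a Borel null set from each family.

Suppose that two surviving parameters $\nu,\nu'$ give the same point of $\mathfrak B$, through $u\in W$. Then $uV_\Omega=V_{\Omega'}$. By (GI), $u$ agrees on $V_\Omega$, and hence on $T_\Omega$, with a lift of some $w\in W_X(\Omega',\Omega)$. So $\Omega$ and $\Omega'$ are associate, and Lemma 7 gives $\chi'_{\nu'}\circ w=\chi_\nu$ on $\Gamma_\Omega$.

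Let $E_\Theta$ be the image in $\mathfrak B$ of the surviving parameters of all families of type associate to $\Theta$. The map from parameters to $\mathfrak B$ is countable-to-one, so $E_\Theta$ is Borel and there is a Borel section (Lusin–Novikov). For $z\in E_\Theta$, take the character $\chi_\nu$ given by this section. Transport it to $\Gamma_\Theta$ by an isomorphism in $\mathrm{Mor}(\Omega,\Theta)$, fixed for each $\Omega$, and call the result $\chi^z$. The two preceding paragraphs give all the assertions. ∎

## 6. Scattering

For $\Theta\in\mathcal R$ and $a\in\Gamma_\Theta$, let $m_a$ be the function on $\mathfrak B$ equal to $\chi^z(a)$ on $E_\Theta$ and to $0$ elsewhere. It acts on all our spaces and commutes with the Bernstein maps and their adjoints. Put
$$L^2(X)_\Theta=1_{E_\Theta}L^2(X).$$

For $j\in\mathrm{Mor}(\Xi,\Theta)$, let $K_j\subset L^2(X_\Xi)$ be the spectral subspace of the set $\{(\chi^z\circ j,z):z\in E_\Theta\}$. Thus
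$$bf=m_{jb}f\qquad(b\in\Gamma_\Xi,\ f\in K_j).\tag{6}$$

For fixed $\Xi$, the $K_j$ are mutually orthogonal by Proposition 8. By equivariance, $\iota_\Omega^\Xi$ sends the smooth vectors of $K_j$, for $j\in\mathrm{Mor}(\Omega,\Theta)$, into $K_{j|A_\Xi}$. Proposition 8 and Corollary 5 therefore give
$$L^2(X_\Xi)=\bigoplus_{\Theta\in\mathcal R}\ \bigoplus_{j\in\mathrm{Mor}(\Xi,\Theta)}K_j.\tag{7}$$
In particular, $L^2(X)=\bigoplus_{\Theta\in\mathcal R}L^2(X)_\Theta$.

The discrete spectrum of $X_\Xi$ lies in the summands with $|\Theta|=|\Xi|$. The other spaces in Corollary 5 lie in the summands with $|\Theta|<|\Xi|$. So $L^2(X_\Xi)_{\rm disc}$ is exactly the sum of the $K_j$ for which $j$ is an isomorphism.

**Proposition 9.** *For every $j\in\mathrm{Mor}(\Xi,\Theta)$, the map $\iota_\Xi$ induces a unitary isomorphism $U_j:K_j\to L^2(X)_\Theta$.*

*Proof.* **Isometry.** Take $f\in K_j^J$ and a positive $b\in\Gamma_\Xi\cap\Lambda$. For each $R$ we have $(1-N_R)b^nf\to0$. So (6) and (3) give
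$$\|\iota_\Xi f\|=\|m_{jb}^n\iota_\Xi f\|=\|\iota_\Xi b^nf\|\longrightarrow\|f\|.$$
By (7), $\iota_\Xi$ therefore extends to all of $L^2(X_\Xi)$, with norm at most $|W_X|^{1/2}$.

**Surjectivity.** By (E) and transitivity, it suffices to treat an isomorphism $j_0\in\mathrm{Mor}(\Omega_0,\Theta)$. Let $\Phi\in L^2(X)_\Theta^J$ be orthogonal to $\iota_{\Omega_0}K_{j_0}$. We must show that $\Phi=0$.

Choose a positive $b_0\in\Gamma_{\Omega_0}\cap\Lambda$, and put $a=j_0b_0$. Apply (5), with a fixed large $R$, to $m_a^n\Phi$:
$$\|\Phi\|\le2\sum_{\Xi\subset\Delta}\|Q_RN_R\,m_a^n\,\iota_\Xi^*\Phi\|.$$
We show that every term tends to $0$. The terms with $|\Xi|<|\Theta|$ vanish by (7).

*The case $|\Xi|=|\Theta|$.* Here $\iota_\Xi^*\Phi$ is a finite sum of vectors $f\in K_j^J$ with $j\ne j_0$. By (6), $m_a^nf=b^nf$, where $b=j^{-1}a$ is $W_X$-conjugate to $b_0$. If $b$ were dominant, it would equal $b_0$, which would force $\Xi=\Omega_0$ and $j=j_0$. So $\langle\gamma,b\rangle<0$ for some $\gamma\in\Delta\setminus\Xi$. Hence $N_Rb^nf\to0$.

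*The case $|\Xi|>|\Theta|$.* By Corollary 5, $\iota_\Xi^*\Phi$ is a limit of finite sums of vectors $\iota f$. Here $\iota=\iota_\Omega^\Xi$ with $\Omega\subsetneq\Xi$, and $f\in K_j^J$ for an isomorphism $j\in\mathrm{Mor}(\Omega,\Theta)$. We have $m_a^n\iota f=\iota b^nf$ with $b=j^{-1}a$. The stabilizer of $b$ in $W_X$ has rank $|\Theta|$, so $b\notin\mathfrak a_\Xi$.

It suffices to show that $Q_R\iota b^n\to0$ strongly on $H_\Omega$, and we may test this on a vector $g\in H_\Omega(\lambda)$. The range of $Q_R$ has an orthonormal basis $\{ce_i\}$, with $c\in\Lambda_\Xi$ and finitely many $i$. The vectors $c^{-1}b^ng$, as $c$ and $n$ vary, have distinct degrees and are therefore orthogonal. Bessel's inequality gives
$$\sum_n\|Q_R\,\iota\,b^ng\|^2=\sum_i\sum_{n,c}|\langle c^{-1}b^ng,\iota^*e_i\rangle|^2\le\|g\|^2\sum_i\|\iota^*e_i\|^2<\infty.$$
So these terms also tend to $0$, and $\Phi=0$. ∎

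**Proof of the Theorem.** Let $w\in W_X(\Omega,\Xi)$. For each $\Theta\in\mathcal R$, the map $j\mapsto jw^{-1}$ is a bijection from $\mathrm{Mor}(\Xi,\Theta)$ to $\mathrm{Mor}(\Omega,\Theta)$. Using (7), define
$$S_w=U_{jw^{-1}}^{-1}\,U_j\quad\text{on }K_j.$$
This is a unitary $G$-isomorphism $L^2(X_\Xi)\to L^2(X_\Omega)$. The identities $\iota_\Omega S_w=\iota_\Xi$ and $S_{w'}S_w=S_{w'w}$ hold by construction. By (6), $S_wb=(wb)S_w$ for all $b\in\Gamma_\Xi$, and $\Gamma_\Xi\supset A'_\Xi$. This proves part 1.

The map $S_w$ is canonical. Any bounded $G$-map with this $\Gamma_\Xi$-equivariance sends $K_j$ into $K_{jw^{-1}}$, where $\iota_\Omega$ is injective. So it is determined by the identity $\iota_\Omega S_w=\iota_\Xi$.

For $\Phi\in L^2(X)_\Theta$, Proposition 9 gives
$$\iota_{\Omega,\rm disc}^*\Phi=\sum_{j'}U_{j'}^{-1}\Phi,\tag{8}$$
where $j'$ runs over the isomorphisms in $\mathrm{Mor}(\Omega,\Theta)$. If $j\in\mathrm{Mor}(\Xi,\Theta)$ is an isomorphism, each such $j'$ equals $jw^{-1}$ for exactly one $w\in W_X(\Omega,\Xi)$. Taking $\Phi=U_jf$ proves part 2.

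Finally, the maps $U_j$ identify
$$\bigoplus_{\Xi\subset\Delta}L^2(X_\Xi)_{\rm disc}\simeq\bigoplus_{\Theta\in\mathcal R}L^2(X)_\Theta^{\oplus c(\Theta)},$$
with one copy of $L^2(X)_\Theta$ for each isomorphism $j$ with target $\Theta$. The $S_w$ become identity maps between these copies, and they connect any two copies with the same $\Theta$. So the tuples in part 3 are exactly the diagonal ones. Since $c$ is constant on association classes, (8) shows that the map in part 3 is
$$\Phi\mapsto c(\Theta)^{-1/2}(\Phi,\dots,\Phi)\qquad(\Phi\in L^2(X)_\Theta).$$
This is an isometry onto the diagonal. ∎
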